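\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
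\newcommand{\bV}{\mathbf{V}}
\newcommand{\bn}{\bm{n}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Blow-up equations\\ of the refined topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition function and the wave functions of the refined topological recursion satisfy blow-up equations of Nakajima--Yoshioka type, to all orders. The result applies to hyperelliptic curves of any positive genus with simple turning points and an irregular singularity. This includes Argyres--Douglas curves, for which no instanton sum is available. As an application we obtain an exact relation between the free energies of the Chekhov--Eynard--Orantin recursion and of the $\sQ$-top recursion. We also show that, on the Painlev\'e I curve, the refined free energy is the only solution of the blow-up equations with the given classical terms.
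\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The aim of this paper is to show that the refined topological recursion of \cite{KO22,O23a} obeys the blow-up equations of Nakajima and Yoshioka. These are bilinear identities which tie together three different values of the refinement parameter on one spectral curve. A limit of them relates the Chekhov--Eynard--Orantin recursion to the $\sQ$-top recursion.

\subsection{Motivations and Backgrounds}

The refined topological recursion originates in $\beta$-ensembles \cite{CE06}, and was formulated geometrically by Kidwai and Osuga \cite{KO22,O23a}. It attaches to a curve $y^2=Q(x)$ free energies $F_g$, $g\in\frac12\bZ_{\geq0}$, which are polynomials in a parameter $\sQ$. We collect them into
\begin{equation}\label{intro:Z}
Z(a;\ep_1,\ep_2)=\exp\sum_g\hbar^{2g-2}F_g(a),\qquad \hbar^2=-\ep_1\ep_2,\quad\hbar\sQ=\ep_1+\ep_2,
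\end{equation}
where $a$ denotes the $\cA$-periods of $ydx$. The constant term in $\sQ$ is the free energy $F_g^{\rm CEO}$ of \cite{EO07}. The top coefficient is the free energy $F_g^{\rm top}$ of the $\sQ$-top recursion.

Osuga \cite{O23b} conjectured that $F^{\rm top}_g$ is the Nekrasov--Shatashvili superpotential, and asked how the two recursions are related. He also pointed out a difficulty: for his main example, the Painlev\'e I curve, there was no Nekrasov partition function to compare with.

Nekrasov partition functions can, however, be recognised by a functional equation. Nakajima and Yoshioka \cite{NY05} compared instantons on $\bC^2$ and on its blow-up, and obtained bilinear equations which determine the partition function. Bershtein, Feigin and Litvinov \cite{BFL16} derived these equations for Virasoro conformal blocks from the Urod algebra, and versions with surface defects appear in \cite{Nek20,JN20}. Huang, Sun and Wang \cite{HSW18} conjectured that such equations govern refined topological strings in general; see \cite{GG19} for a precursor and \cite{Zha26} for recent proofs for certain local surfaces.

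The proofs just mentioned start from a moduli space of sheaves or from an expansion in Verma modules. At strong coupling the equations have been explored in the Nekrasov--Shatashvili limit \cite{GMS20,BGMT24}, and \cite{BGMT24} lists the general $\Omega$-background among its open problems. The bilinear equations of \cite{BST25} are of a different kind, as they come from $\bC^2/\bZ_2$. We are not aware of an earlier proof of a blow-up equation for the refined recursion on a curve of positive genus.

\subsection{Summary of main results}

Suppose that $y^2=Q(x)$ has genus $\tilde g\geq1$, that $Q$ has only simple zeroes and no simple poles in $\bC$, and that $Qdx^2$ has a pole of order at least three at $\infty$. All polynomials of degree at least three with simple zeroes qualify, and so do the generic curves of the Painlev\'e equations I--V. We take the parameters $\bm\mu,\bm\kappa$ of the refined spectral curve as in Definition \ref{def:curve}.

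\begin{thm}[Theorem \ref{thm:main}]\label{intro:thm}
If the pole at $\infty$ has even order, then
\begin{equation}\label{intro:blowup}
\sum_{\bn\in\bZ^{\tilde g}}Z(a+\ep_1\bn;\ep_1,\ep_2-\ep_1)\,Z(a+\ep_2\bn;\ep_1-\ep_2,\ep_2)=\Lambda\cdot Z(a;\ep_1,\ep_2),
\end{equation}
where $\Lambda$ is an invertible power series which does not depend on $a$. For either parity, the same identity holds when the first factor and the right-hand side are replaced by wave functions with a suitable number of points.
\end{thm}

The leading order of \eqref{intro:blowup} is a formula of Thomae type for a theta constant. The theorem has two consequences for the questions of \cite{O23b}.

First, put $\cW=\sum_g\ep^{2g}F_g^{\rm top}$. The limit $\ep_2\to0$ of \eqref{intro:blowup} reads (Corollary \ref{cor:NS})
\begin{equation}
\sum_{\bn\in\bZ^{\tilde g}}e^{-\bn\cdot\partial_a\cW/\ep}\,Z^{\rm CEO}(a+\ep\bn;\ep)=\Lambda\cdot e^{-\partial_\ep(\cW/\ep)} .
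\end{equation}
It computes either of the two free energies from the other, up to terms independent of $a$.

Second, on the Painlev\'e I curve we obtain explicit blow-up equations and show that they determine every $F_g$ with $g\geq1$ up to a constant (Corollary \ref{cor:PI}). Thus $Z$ is the Nekrasov partition function of this theory in the sense of Nakajima and Yoshioka, and $\cW$ is its Nekrasov--Shatashvili limit.

The proof takes place on the spectral curve. We insert one more point into both factors on the left of \eqref{intro:blowup}, in such a way that the two WKB exponentials cancel. The sum over $\bn$ is then a function on the curve, and we show that its trace is constant. When the new point meets one of the old ones, this forces the sum to satisfy the quantum curve of the right-hand side, whose solution is fixed by its monodromy. The extra point is modelled on the spin-$\frac12$ field of the Urod algebra \cite{BFL16}, although we use no representation theory. The regularity argument is in the spirit of Givental's treatment of Hirota equations \cite{Giv03}.

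For $\tilde g\geq1$ the basic properties of the recursion are stated as conjectures in \cite{O23a,O23b}, so we prove the ones we need in Appendix \ref{sec:proof}. All identities are identities of formal series. We do not treat nodal curves, simple poles, or curves with regular singularities only.

\section{Definitions}\label{sec:Def}

\subsection{Refined spectral curves}

Let $Q$ be a rational function whose zeroes in $\bC$ are simple, whose finite poles $\lambda$ have orders $m_\lambda\geq2$, and with $\deg Q\geq-1$. We call $\infty$ and the points $\lambda$ the \emph{poles of $Q$}, and write $\cO$ for the ring of rational functions with no other poles. Let $\Sigma$ be the compact curve $y^2=Q(x)$, of genus $\tilde g\geq1$, with involution $\sigma$ and universal cover $\widetilde\Sigma$. The points above the zeroes of $Q$ form the set $\cR^*$, and those above the poles form the set $\cP$.

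Draw a Jordan curve through $\infty$ and the branch points $e_1,\dots,e_{2\tilde g+2}$ in this order, with $e_{2\tilde g+2}=\infty$ if $\infty$ is a branch point. Cut along its arcs $[e_{2i-1},e_{2i}]$, and let $D$ be one of the two sheets with $\cP$ removed. Then $x$ is a coordinate on $D$, and $D\cap\sigma(D)=\emptyset$. Let $b$ be the point above $\infty$ in the closure of $D$, with local coordinate $z=x^{-1}$ or $z=x^{-1/2}$.

For $1\le i\le\tilde g$, let $\cA_i\subset D$ surround the $i$-th cut, and let $\cB_i$ be a lift of a simple closed curve around $e_{2i},\dots,e_{2\tilde g+1}$. They avoid $\cP$, and $\cA_i\circ\cB_j=\delta_{ij}$. We call a path \emph{simple} if $x$ is injective on its image. Fix a ray in $D$ starting at $b$, on one side of the Jordan curve, and prolong it on that side to each cycle. This turns the cycles into simple loops which generate $\pi_1(\Sigma)$.

We write $u_i$ for the normalised holomorphic differentials, $\tau$ for the period matrix and $B$ for the normalised fundamental bidifferential. The differential $\eta^q$ has simple poles of residues $1,-1$ at $q,\sigma(q)$, and vanishing $\cA$-periods. We will often use the following fact.
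\begin{equation}\label{fact}
\parbox{0.82\textwidth}{An element of $\cO\,dx/y$ is zero if its $\cA$-periods vanish and it is regular at one point above each pole of $Q$.}
\end{equation}
Indeed, such a differential is anti-invariant under $\sigma$, hence holomorphic.

We let $Q$ vary in a small neighbourhood, keeping the orders of the poles fixed. Coordinates on this family are the periods $a_i=\frac1{2\pi\ii}\oint_{\cA_i}ydx$ and the \emph{times} $t$, which are the positions of the finite poles and the coefficients of the polar parts of $ydx$. Derivatives in $a$ and $t$ are always taken at fixed $x$.

\begin{defin}\label{def:curve}
For each $\lambda$ of even order choose a preimage $\lambda^-$ and an integer $\mu_\lambda\geq0$. Put $\mu_\lambda=0$ if the order is odd. We require that
\[
k_0:=\tilde g+1-\sum_\lambda\mu_\lambda\geq1 .
\]
Let $\theta$ be the differential with vanishing $\cA$-periods whose poles are simple, with residues
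\begin{itemize}
\item $-\frac12$ at each ramification point above $\bC$, and $\mu_\lambda$ at $\lambda^-$;
\item $k_0$ at $\sigma(b)$ if $b\neq\sigma(b)$, and $k_0-\frac12$ at $b$ if $b=\sigma(b)$.
\end{itemize}
With $N(x)=\prod_\lambda(x-\lambda)^{\nu_\lambda}$ and $2\nu_\lambda=\lceil m_\lambda/2\rceil-\mu_\lambda$, we set
\begin{equation}
\omega_{0,1}=ydx,\qquad\omega_{0,2}(p,q)=-B(p,\sigma(q)),\qquad\omega_{\frac12,1}=\sQ\,(\theta+d\log N).
\end{equation}
\end{defin}

One may always take all $\mu_\lambda=0$. The invariant part of $\theta+d\log N$ is $-dy/2y$, so these data form a refined spectral curve in the sense of \cite{O23a}, with particular values of $\bm\mu,\bm\kappa$.

\subsection{The recursion}

Write $x_j=x(p_j)$, $J=(p_1,\dots,p_n)$ and $W_{g,n}=\omega_{g,n}/dx_1\cdots dx_n$. For $x=x(p)$ put
\begin{align}
U_{g,n+1}(p;J)={}&\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}W_{g_1,|J_1|+1}(p,J_1)\,W_{g_2,|J_2|+1}(p,J_2)+W_{g-1,n+2}(p,p,J)\nonumber\\
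&+\sQ\,\partial_xW_{g-\frac12,n+1}(p,J)+\sum_{j=1}^n\partial_{x_j}\frac{W_{g,n}(p,J\setminus p_j)-W_{g,n}(J)}{x-x_j}.\label{U}
\end{align}
The \emph{refined loop equations} say that each $U_{g,n+1}$ is a function of $x$ which belongs to $\cO$. For $U_{0,1}$, $U_{0,2}$ and $U_{\frac12,1}$ this follows from Definition \ref{def:curve}. A pair $(g,n)$ is \emph{stable} if $2g-2+n>0$.

\begin{thm}\label{thm:RTR}
The refined loop equations have a unique solution in which the stable $\omega_{g,n}$ are symmetric and meromorphic, have vanishing $\cA$-periods, and have poles only at $p_i\in\cR^*$ and $p_i=\sigma(p_j)$. The stable $\omega_{g,n}$ have no residues. For all $g\ge0$ and $n\geq1$,
\begin{equation}\label{var}
\partial_{a_i}\omega_{g,n}(J)=\oint_{\cB_i}\omega_{g,n+1}(\cdot,J),\qquad\sD(x)\,W_{g,n}(J)=U_{g,n+1}(x;J).
\end{equation}
Here $\sD(x)$ is a vector field in the times. Its coefficients lie in $\cO$ and do not depend on $a$, and $\sD(x)\lambda=1/(x-\lambda)$.
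\end{thm}

By \cite{O23a}, such a solution is the one computed by the refined topological recursion. It is a polynomial in $\sQ$ of degree at most $2g$ and of the parity of $2g$.

\begin{rem}
If we shift the residues and the $\cA$-periods of $ydx$ by multiples of $\hbar\sQ$ and expand again in $\hbar$, we obtain the solution for other values of $\bm\mu,\bm\kappa$. The choice in Definition \ref{def:curve} therefore only fixes the origin of these parameters.
\end{rem}

\begin{lem}\label{lem:G}
For stable $(g,n)$ the integral $G_{g,n}=\int_b^{p_1}\cdots\int_b^{p_n}\omega_{g,n}$ converges absolutely along simple paths, also when they end in $\cP$. It extends to a meromorphic function on $\widetilde\Sigma^n$, with poles only above $p_i\in\cR^*$ and $p_i=\sigma(p_j)$.
\end{lem}

Theorem \ref{thm:RTR} and Lemma \ref{lem:G} are proved in Appendix \ref{sec:proof}.

In the unstable cases we put $G_{0,1}=\int_bydx$ and $G_{\frac12,1}=\sQ\int_b\theta$, taking finite parts in $z$ at $b$. If $b\neq\sigma(b)$, then $G_{0,2}=\int_b\int_b\omega_{0,2}$. If $b=\sigma(b)$, then
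\begin{equation}\label{G02}
G_{0,2}=\log\frac{z_1z_2}{z_1+z_2}+\int_b^{p_1}\!\!\int_b^{p_2}\Big(\omega_{0,2}-\frac{dz_1dz_2}{(z_1+z_2)^2}\Big).
\end{equation}

\subsection{Partition function and wave functions}

\begin{defin}\label{def:F}
The \emph{free energies} $F_g(a,t)$ are solutions of
\begin{equation}\label{F}
\partial_{a_i}F_g=\oint_{\cB_i}\omega_{g,1}\quad(g\neq\tfrac12),\qquad\partial_{a_i}F_{\frac12}=\sQ\oint_{\cB_i}\theta,
\end{equation}
which are polynomials in $\sQ$ of degree at most $2g$ and of the parity of $2g$.
\end{defin}

These equations are compatible by \eqref{var}. They fix $F_g$ up to a function of $t$, and any choice may be used below. For $g>1$ the free energy of \cite{KO22,O23b} is one such choice (Section \ref{app:dilaton}).

Given $\alpha,\beta$, put $\hbar^2=-\alpha\beta$ and $\hbar\sQ=\alpha+\beta$, and define $Z(a;\alpha,\beta)$ by \eqref{intro:Z}. Take points $p_1,\dots,p_k$ on the fixed ray, and give each a \emph{type} $\alpha_j\in\{\alpha,\beta\}$. The \emph{wave function} is
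\begin{equation}\label{Phi}
\Phi(p_1,\dots,p_k)=Z\cdot\exp\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+2n}}{n!}\sum_{j_1,\dots,j_n=1}^k\frac{G_{g,n}(p_{j_1},\dots,p_{j_n})}{\alpha_{j_1}\cdots\alpha_{j_n}},
\end{equation}
continued analytically in the points. The term $(g,n)$ is homogeneous of degree $2g-2+n$ in $\alpha,\beta$. For $k=0$ we have $\Phi=Z$.

\section{Blow-up}\label{sec:blowup}

Put $\ep_3=\ep_2-\ep_1$. We fix the ratio $\ep_2/\ep_1\notin\{0,1\}$ and expand in $\ep=\ep_1$. For $\bn\in\bZ^{\tilde g}$, superscripts indicate the following values of $(a;\alpha,\beta)$:
\[
(0):\ (a;\ep_1,\ep_2),\qquad(1):\ (a+\ep_1\bn;\ep_1,\ep_3),\qquad(2):\ (a+\ep_2\bn;-\ep_3,\ep_2).
\]
Shifts of $a$ are understood as Taylor series. From now on the points $p_j$ have type $\ep_1$. Define
\begin{equation}
\widehat\Phi_k=\sum_{\bn\in\bZ^{\tilde g}}\Phi^{(1)}(p_1,\dots,p_k)\,Z^{(2)},\qquad R_k=\frac{\widehat\Phi_k}{\Phi^{(0)}(p_1,\dots,p_k)}.
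\end{equation}

We have $\partial_{a_i}\partial_{a_j}F_0=2\pi\ii\tau_{ij}$. Substituting the three sets of parameters into \eqref{Phi}, one finds that all terms of negative order cancel, and that the summand of $R_k$ is
\begin{equation}\label{summand}
e^{\pi\ii\bn\cdot\tau\bn+2\pi\ii\bn\cdot v}\,\exp\Big(F_1|_{\sQ=1}-\sum_j\int_b^{p_j}\theta+\frac12\sum_{i,j}G_{0,2}(p_i,p_j)\Big)\,\big(1+O(\ep)\big),
\end{equation}
where $v=\sum_j\int_b^{p_j}u-\frac1{2\pi\ii}\oint_\cB\theta$. Every coefficient of the last factor is a polynomial in $\bn$. Hence $R_k$ is a power series in $\ep$ whose coefficients are convergent theta series.

By Lemma \ref{lem:G} and \eqref{var}, the coefficients of the last factor are meromorphic on $\widetilde\Sigma$ in each point, and stay bounded as the point tends to $\cP$ along a simple path. As $p_k\to b$, they tend to the coefficients for $k-1$ points.

\begin{thm}\label{thm:main}
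There is a power series $\Lambda$ in $\ep$ with non-zero constant term, which depends neither on $a$ nor on the points, such that:
\begin{enumerate}
\item if $b\neq\sigma(b)$, then $R_k=\Lambda$ for $0\leq k\leq k_0$;
\item if $b=\sigma(b)$, then $R_{k_0}=\Lambda$, $R_{k_0-1}=\sqrt2\,\Lambda$, and $R_k=0$ for $0\le k\leq k_0-2$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{The refined quantum curve}

In this subsection $\alpha,\beta$ and the types are arbitrary. Put $\Psi=\Phi\cdot\prod_jN(x_j)^{(\alpha+\beta)/\alpha_j}$, which amounts to using $\omega_{\frac12,1}$ in place of $\sQ\theta$ in $G_{\frac12,1}$. Write $\partial_j=\partial_{x_j}$. The next result is an equation of BPZ type. For earlier instances see \cite{MS15,KO22}, and \cite{Iwa20,EGF19,MO19} for $\sQ=0$.

\begin{prop}\label{prop:BPZ}
For each $i$,
\begin{equation}\label{BPZ}
\alpha_i^2\partial_i^2\Psi+\sum_{j\neq i}\frac{\hbar^2}{\alpha_j}\,\frac{(\alpha_i\partial_i-\alpha_j\partial_j)\Psi}{x_i-x_j}=\big(P(x_i)+\hbar^2\sD(x_i)\big)\Psi,
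\end{equation}
where
\begin{equation}\label{P}
P(x)=\sum_g\hbar^{2g}\big(U_{g,1}(x)-\sD(x)F_g\big)+\sum_j\frac{\hbar^2}{\alpha_j}\,y_+(x),
\end{equation}
and the polynomial $y_+(x)$ is the finite part of $y(q)/(x(q)-x)$ at $q=b$. The coefficients of $P$ lie in $\cO$ and do not depend on $a$.
\end{prop}

\begin{proof}
Write $\int_\Gamma=\sum_j\alpha_j^{-1}\int_b^{p_j}$, and let $\langle\,\cdot\,\rangle$ denote the operation $\sum_{g,n}\frac{\hbar^{2g+2n}}{n!}\int_\Gamma\cdots\int_\Gamma$ on the last $n$ variables. Put $Y(p)=\langle W_{g,n+1}(p,\cdot)\rangle$ and $Y_2(p)=\hbar^2\langle W_{g,n+2}(p,p,\cdot)\rangle$. Then
\[
\alpha_i\partial_i\Psi=Y(p_i)\Psi,\qquad\alpha_i^2\partial_i^2\Psi=\big(Y^2+\alpha_i\partial_xY+Y_2\big)(p_i)\,\Psi .
\]
Applying $\langle\,\cdot\,\rangle$ to \eqref{U} gives
\[
\langle U_{g,n+1}(x;\cdot)\rangle=Y^2+Y_2+(\alpha+\beta)\partial_xY+\sum_j\frac{\hbar^2}{\alpha_j}\Big(\frac{Y(p)-Y(p_j)}{x-x_j}-y_+(x)\Big).
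\]
The term $y_+$ is the boundary term at $b$ of the total derivatives in \eqref{U}. Only $W_{0,1}$ contributes to it, because all other $W_{g,n}$ decay at $b$.

By \eqref{var} the left-hand side equals $\sum_g\hbar^{2g}U_{g,1}+\hbar^2\sD(x)\log(\Psi/Z)$. Here $\sD$ commutes with the regularised integrals, since $z$ does not depend on the parameters. Now set $p=p_i$ and use $\alpha+\beta+\hbar^2/\alpha_i=\alpha_i$. This gives \eqref{BPZ}.

The polynomial $y_+$ depends only on the times. Finally, \eqref{U} and \eqref{var} give
\[
\partial_{a_i}U_{g,1}(x)=\oint_{\cB_i}U_{g,2}(x;q)\,dx(q)=\sD(x)\oint_{\cB_i}\omega_{g,1}=\partial_{a_i}\sD(x)F_g .
\]
For $g=\frac12$ we have used that the periods of $d\log N$ are constant.
\end{proof}

\begin{prop}\label{prop:mon}
If a point of type $\alpha$ goes round the loop $\cA_i$, then $\Phi$ is multiplied by $e^{2\pi\ii a_i/\alpha}$. If it goes round $\cB_i$, then $a_i$ is replaced by $a_i-\beta$.
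\end{prop}

\begin{proof}
The loop $\gamma$ is simple, so no integrand has a pole on the domain of integration. Continuation therefore replaces $\int_\Gamma$ by $\int_\Gamma+\alpha^{-1}\oint_\gamma$. For $\gamma=\cA_i$ only $\omega_{0,1}$ contributes. For $\gamma=\cB_i$ each period acts as $\partial_{a_i}$, by \eqref{var} and \eqref{F}. Taylor's formula then gives the shift by $\hbar^2/\alpha=-\beta$.
\end{proof}

\subsection{A bilinear identity}

Let $k=k_0$, and let $p_1,\dots,p_k$ be distinct. We add a point $p$, with $x=x(p)$, which has type $\ep_3$ in the first factor and type $-\ep_3$ in the second:
\begin{equation}
f(p)=\sum_{\bn\in\bZ^{\tilde g}}\Phi^{(1)}(p,p_1,\dots,p_k)\,\Phi^{(2)}(p).
\end{equation}
The factors $e^{\pm G_{0,1}(p)/\ep_3}$ cancel at leading order. The summand of $f/\Phi^{(0)}(p_1,\dots,p_k)$ is \eqref{summand} multiplied by $E(p)\,e^{-2\pi\ii\bn\cdot\int_b^pu}$, with a new factor $1+O(\ep)$ of the same kind. Here
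\[
E(p)=\exp\Big(\int_b^p\theta+\frac12G_{0,2}(p,p)-\sum_jG_{0,2}(p,p_j)\Big).
\]

The differential $d_pG_{0,2}(p,q)$ has residues $-1$ at $\sigma(q)$ and $1$ at $\sigma(b)$. The differential $\frac12dG_{0,2}(p,p)$ has residue $-\frac12$ at each ramification point above $\bC$. At $\sigma(b)$ it has residue $1$ if $b\neq\sigma(b)$, and $\frac12$ otherwise. Hence $E$ is meromorphic on $\widetilde\Sigma$, and its zeroes and poles are as follows:
\begin{equation}\label{divE}
\parbox{0.82\textwidth}{a simple pole at each ramification point above $\bC$; a zero of order $\mu_\lambda$ at $\lambda^-$; simple zeroes at the $\sigma(p_j)$; and a simple zero at $\sigma(b)$ if $b\neq\sigma(b)$.}
\end{equation}

\begin{prop}\label{prop:X}
The coefficients of $f$ are meromorphic functions on $\Sigma$. The trace $X=f(p)+f(\sigma(p))$ does not depend on $p$. It equals $\widehat\Phi_k$ if $b\neq\sigma(b)$, and $\sqrt2\,\widehat\Phi_k$ if $b=\sigma(b)$.
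\end{prop}

\begin{proof}
\emph{Single-valuedness.} By Proposition \ref{prop:mon}, the loop $\cA_i$ multiplies the summand of $f$ by $\exp\big(2\pi\ii(\ep_1-\ep_2)n_i/\ep_3\big)=1$. The loop $\cB_i$ replaces $n_i$ by $n_i-1$ in both factors. Thus $f$ descends to $\Sigma$, and the coefficients of $X$ are rational in $x$.

\emph{The poles of $Q$.} By \eqref{divE}, $f$ is regular at the unramified points of $\cP$. At a ramified point above a finite pole it has at most a simple pole, which cancels in the trace. If $b\neq\sigma(b)$, then $f(b)=\widehat\Phi_k$ and $f(\sigma(b))=0$. If $b=\sigma(b)$, then $f(b)=\widehat\Phi_k/\sqrt2$ by \eqref{G02}. It remains to exclude poles at the $x_j$ and at the zeroes of $Q$. We do this for each $\bn$ separately. We may work with $\psi_l=\Psi^{(l)}/Z^{(l)}$ for $l=1,2$.

\emph{The points $x_j$.} The function $\psi_1$ is regular at $p=p_j$, and we claim that it is also regular at $p=\sigma(p_j)$. Write
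\[
\psi_1=\exp\Big(G_{0,1}(p)/\ep_3+\sum_iG_{0,1}(p_i)/\ep_1\Big)\sum_{m\geq0}\ep^mh_m ,
\]
and suppose that $h_0,\dots,h_{m-1}$ are holomorphic along $p=\sigma(p_j)$. The terms of order $m+1$ in the equation \eqref{BPZ} for the point $p$ show that
\[
2y(p)\,\partial_xh_m-\frac{y(p)-y(p_j)}{x-x_j}\,h_m+(\text{holomorphic})\cdot h_m
\]
has at most a simple pole. Since $y(p_j)=-y(\sigma(p_j))\neq0$, a pole of $h_m$ of order $d\geq1$ would produce a pole of order $d+1$. So $h_m$ is holomorphic, and the claim follows by induction.

\emph{The zeroes of $Q$.} Fix a lift to $\widetilde\Sigma$ of a point $r\in\cR^*$, and let $\operatorname{Tr}$ be the sum over the two local sheets. Put $\nabla=\ep_3\partial_x$, and let $M_1,M_2$ run through all monomials in the operators $\ep_3\partial_t$ and $\ep_3\partial_j$. For $c,d\in\{0,1\}$ consider
\[
X^{cd}_M=e^{-\sum_jG_{0,1}(p_j)/\ep_1}\operatorname{Tr}\big(\nabla^cM_1\psi_1\cdot\nabla^dM_2\psi_2\big).
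\]
These are power series in $\ep$ with coefficients meromorphic at $x(r)$.

At a given order in $\ep$, the pole orders are bounded independently of $M$. Indeed, $\nabla^cM_l\psi_l/\psi_l$ is a polynomial in scaled derivatives of $\log\psi_l$. The only terms of order zero in these are first derivatives of $G_{0,1}$, which are regular at $r$. The other terms have positive order, and there are finitely many of each order.

By \eqref{BPZ}, $\nabla^2M_l\psi_l-QM_l\psi_l$ is $\ep_3$ times a combination of terms $M'\psi_l$ and $\nabla M'\psi_l$, with coefficients holomorphic at $x(r)$. Hence
\begin{align*}
\nabla X_M^{00}&=X_M^{10}+X_M^{01},&\nabla X_M^{10}&=X_M^{11}+QX_M^{00}+\ep_3[\cdots],\\
\nabla X_M^{11}&=Q(X_M^{10}+X_M^{01})+\ep_3[\cdots]',&\nabla X_M^{01}&=X_M^{11}+QX_M^{00}+\ep_3[\cdots].
\end{align*}
The brackets are combinations of the $X^{cd}_{M'}$ with holomorphic coefficients, and $[\cdots]'$ contains no $X^{00}_{M'}$.

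Suppose that all coefficients of order less than $m$ are holomorphic, and consider those of order $m$ modulo holomorphic functions. The first row gives $X_M^{01}\equiv-X_M^{10}$ and $X_M^{11}\equiv-QX_M^{00}$. Subtract the two equations on the right, and subtract $Q$ times the upper left equation from the lower left one. After division by $\ep_3$ we get
\[
2\partial_xX_M^{10}\equiv[\cdots],\qquad-(2Q\partial_x+Q')X_M^{00}\equiv[\cdots]'.
\]
Let $d_0,d_1\geq0$ be the largest pole orders among the $X_M^{00}$ and among the $X_M^{10}$. If $d_1\geq1$, the first relation gives $d_0\geq d_1+1$. The zero of $Q$ is simple, so $2Q\partial_x+Q'$ preserves the order of a pole. If $d_0\geq1$, the second relation therefore gives $d_0\leq\max(d_1,d_0-1)$, that is, $d_0\leq d_1$. Hence $d_0=d_1=0$. By induction all $X^{cd}_M$ are holomorphic.

Thus $X$ has no poles on the sphere, and it equals its value at $\infty$.
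\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We keep $k=k_0$ until the last step.

\emph{Step 1: the quantum curve of the sum.} Abbreviate $\Psi_1=\Psi^{(1)}(p,p_1,\dots,p_k)$ and $\Psi_2=\Psi^{(2)}(p)$, with potentials $P_1$ and $P_2$. Put $K_j=(\ep_3\partial_x-\ep_1\partial_j)\Psi_1/(x-x_j)$. Proposition \ref{prop:BPZ} gives
\begin{align}
\ep_3^2\partial_x^2\Psi_1-\ep_3\sum_jK_j&=\big(P_1(x)-\ep_1\ep_3\sD(x)\big)\Psi_1,\label{e1}\\
\ep_3^2\partial_x^2\Psi_2&=\big(P_2(x)+\ep_2\ep_3\sD(x)\big)\Psi_2,\label{e2}\\
\ep_1^2\partial_i^2\Psi_1-\ep_1K_i-\ep_1\ep_3\sum_{j\neq i}\frac{(\partial_i-\partial_j)\Psi_1}{x_i-x_j}&=\big(P_1(x_i)-\ep_1\ep_3\sD(x_i)\big)\Psi_1.\label{e3}
\end{align}
We have shown that $\Psi_1$ is regular at $x=x_i$ on both sheets. By \eqref{e1}, so is $K_i$. At $x=x_i$ we therefore have
\[
\ep_3\partial_x\Psi_1=\ep_1\partial_i\Psi_1,\qquad K_i=(\ep_3\partial_x^2-\ep_1\partial_i\partial_x)\Psi_1,\qquad K_j=\ep_1\frac{(\partial_i-\partial_j)\Psi_1}{x_i-x_j}\quad(j\neq i).
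\]
Form the combination $\Psi_2\cdot\eqref{e3}+\frac{\ep_1}{\ep_3}\big(\Psi_2\cdot\eqref{e1}-\Psi_1\cdot\eqref{e2}\big)$ at $x=x_i$. Its left-hand side is
\[
\ep_1^2(\partial_i^2\Psi_1+2\partial_i\partial_x\Psi_1)\Psi_2-\ep_1\ep_3(\Psi_2\,\partial_x^2\Psi_1+\Psi_1\,\partial_x^2\Psi_2)-\ep_2\sum_{j\neq i}K_j\Psi_2 .
\]
Add $2\ep_1(\ep_1\partial_i\Psi_1-\ep_3\partial_x\Psi_1)\,\partial_x\Psi_2$, which is zero. The result involves only the product $H=\Psi_1\Psi_2$. At $x=x_i$,
\begin{equation}\label{fusion}
\ep_1^2(\partial_i+\partial_x)^2H-\ep_1\ep_2\partial_x^2H-\ep_1\ep_2\sum_{j\neq i}\frac{(\partial_i-\partial_j)H}{x_i-x_j}=\Big(\frac{\ep_2P_1-\ep_1P_2}{\ep_3}-\ep_1\ep_2\sD\Big)(x_i)\,H .
\end{equation}

The operators in \eqref{fusion} do not depend on $\bn$, so we may sum over $\bn$ and over the two sheets. Put $\widehat\Psi=\widehat\Phi_k\prod_jN(x_j)^{(\ep_1+\ep_2)/\ep_1}$. By Proposition \ref{prop:X} the sum of the $H$ is a constant multiple of $N(x)\prod_jN(x_j)^{-1}\,\widehat\Psi$. The factors $N(x_j)^{-1}$ produce two terms, which cancel because
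\[
\frac{(N'/N)(x_i)-(N'/N)(x_j)}{x_i-x_j}=-\sum_\lambda\frac{\nu_\lambda}{(x_i-\lambda)(x_j-\lambda)}=\sD(x_i)\log N(x_j).
\]
We conclude that $\widehat\Psi$ satisfies the same equations \eqref{BPZ} as $\Psi^{(0)}$, except that the potential $P_0$ of $\Psi^{(0)}$ is replaced by
\begin{equation}\label{Phat}
\widehat P=\frac{\ep_2P_1-\ep_1P_2}{\ep_3}+\ep_1\ep_2\frac{N''}{N}.
\end{equation}

Moreover $\widehat P-P_0=O(\ep^2)$. To see this, note that the terms of \eqref{P} of order at most one are linear in $1$, $\alpha+\beta$ and $\sum_j\hbar^2/\alpha_j$. These take the values $(1,\ep_2,-\ep_1-k\ep_3)$ for $P_1$ and $(1,\ep_1,-\ep_2)$ for $P_2$. The combination in \eqref{Phat} gives $(1,\ep_1+\ep_2,-k\ep_2)$, which are the values for $P_0$.

\emph{Step 2: uniqueness.} The ratio $R=R_{k_0}=\widehat\Psi/\Psi^{(0)}$ satisfies
\begin{equation}\label{eqR}
\ep_1^2\partial_i^2R+2\ep_1^2\,\partial_i\log\Psi^{(0)}\,\partial_iR-\ep_1\ep_2\sum_{j\neq i}\frac{(\partial_i-\partial_j)R}{x_i-x_j}=\big(\widehat P-P_0-\ep_1\ep_2\sD\big)(x_i)\,R .
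\end{equation}
Write $R=\sum_m\ep^mR_{[m]}$, and suppose that the coefficients of order less than $m$ do not depend on the points. Since $\ep_1\partial_i\log\Psi^{(0)}=y(p_i)+O(\ep)$, the terms of order $m+1$ show that $d_{p_i}R_{[m]}$ lies in $\cO\,dx/y$.

Its $\cA$-periods vanish, because an $\cA$-loop multiplies $\widehat\Phi_k$ and $\Phi^{(0)}$ by the same factor. Next consider the second exponential in \eqref{summand} as a function of $p_i$. It has order zero at every ramification point above $\bC$, at $\sigma(\lambda^-)$, and, since $k=k_0$, at $b$. So $R_{[m]}$ is bounded along a path to one point above each pole of $Q$. By \eqref{fact}, $d_{p_i}R_{[m]}=0$. Hence $R$ does not depend on the points.

Now let $p_1$ go round $\cB_i$, and let $\bm e$ be the $i$-th unit vector. The arguments of the two factors of $\widehat\Phi_k$ become
\[
a+\ep_1\bn-\ep_3\bm e=(a-\ep_2\bm e)+\ep_1(\bn+\bm e),\qquad a+\ep_2\bn=(a-\ep_2\bm e)+\ep_2(\bn+\bm e).
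\]
Thus $a$ is replaced by $a-\ep_2\bm e$ in $\widehat\Phi_k$, just as in $\Phi^{(0)}$. So $R(a)=R(a-\ep_2\bm e)$, and for a formal series this forces $\partial_{a_i}R=0$. We put $\Lambda=R$.

\emph{Step 3: non-vanishing.} Let $\mathcal H$ be the space of meromorphic functions $F$ on $\Sigma$ such that $F/E$ is holomorphic. By \eqref{divE} the trace of such an $F$ is a constant. If it is zero, then $F=q(x)/w$, where $w^2=\prod_{e_i\neq\infty}(x-e_i)$ and $q$ is a polynomial. The condition at $\infty$ gives $\deg q\leq\tilde g$, whereas $q$ has at least $k_0+\sum\mu_\lambda=\tilde g+1$ zeroes. So the trace is injective on $\mathcal H$, and $\dim\mathcal H\leq1$.

Up to a non-zero factor, the leading term of $f$ is $E(p)\,\Theta(v-\int_b^pu)$, with $\Theta$ the Riemann theta function. The second factor is a section of a line bundle of degree $\tilde g$, and multiplication by $E$ identifies the sections of this bundle with $\mathcal H$. By Riemann's vanishing theorem \cite{Fay73}, this section vanishes identically only if the bundle has two independent sections. So the leading term of $f$ is a non-zero element of $\mathcal H$. Its trace is non-zero, and hence so is the constant term of $\Lambda$.

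\emph{Step 4: fewer points.} Let $1\le k\leq k_0$, and let $p_k\to b$ in \eqref{summand}. If $b\neq\sigma(b)$, then $R_k\to R_{k-1}$. If $b=\sigma(b)$, then $R_k=2^{-1/2}z^{k-k_0}(R_{k-1}+o(1))$ by \eqref{G02}. Both statements of the theorem follow by descending induction on $k$. \qed

\section{Examples}\label{sec:App}

\subsection{The Nekrasov--Shatashvili limit}

Let $F_g^{\rm CEO}$ and $F_g^{\rm top}$ be the coefficients of $\sQ^0$ and $\sQ^{2g}$ in $F_g$. Put
\[
Z^{\rm CEO}(a;\ep)=Z(a;\ep,-\ep),\qquad\cW=\sum_g\ep^{2g}F_g^{\rm top}=\lim_{\beta\to0}\hbar^2\log Z(a;\ep,\beta).
\]

\begin{cor}\label{cor:NS}
If $b\neq\sigma(b)$, then
\begin{equation}\label{NS}
\sum_{\bn\in\bZ^{\tilde g}}e^{-\bn\cdot\partial_a\cW/\ep}\,Z^{\rm CEO}(a+\ep\bn;\ep)=\Lambda|_{\ep_2=0}\cdot e^{-\partial_\ep(\cW/\ep)} .
\end{equation}
In particular, given $F_0$ and $F^{\rm top}_{1/2}$, each of the sequences $(F_g^{\rm CEO})$ and $(F_g^{\rm top})$ determines the other up to functions of $t$. If $b=\sigma(b)$ and $k_0\geq2$, the left-hand side of \eqref{NS} is zero.
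\end{cor}

\begin{proof}
The series $\log(Z^{(2)}/Z^{(0)})$ is regular at $\ep_2=0$, with value $\partial_\ep(\cW/\ep)-\bn\cdot\partial_a\cW/\ep$. So we may set $\ep_2=0$ in the case $k=0$ of Theorem \ref{thm:main}. By \eqref{summand} the constant term of $\Lambda$ does not depend on $\ep_2/\ep_1$, and we may take the logarithm of \eqref{NS}. For $g\geq1$ the terms of order $2g-2$ express $F_g^{\rm CEO}+(2g-1)F_g^{\rm top}$, up to a function of $t$, through $a$-derivatives of free energies of lower genus.
\end{proof}

Fourier series of $Z^{\rm CEO}$ are formal isomonodromic $\tau$-functions \cite{Iwa20,EGF19,MO19}. In \eqref{NS} the Fourier variable is set equal to a Voros period of the $\sQ$-top quantum curve. Indeed, the limit $\beta\to0$ of \eqref{BPZ} with one point is
\begin{equation}\label{QC}
\big(\ep^2\partial_x^2-P(x)-\sD(x)\cW\big)\psi=0,\qquad\psi=\lim_{\beta\to0}\Psi/Z .
\end{equation}
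Relations of the form \eqref{NS} were found for gauge theories and conformal blocks in \cite{GG19,Nek20,JN20,GMS20,LN21}.

\subsection{The Painlev\'e I curve}

Let $Q=4x^3+2tx+E_0$, where $E_0$ is a function of $(a,t)$. Here $\tilde g=1$, $k_0=2$, $N=1$ and $y_+=0$. We take $y=2z^{-3}+\frac t2z+O(z^3)$. Formula \eqref{U02} below gives $\sD(x)=2\partial_t$.

For $g>0$ the polynomial $U_{g,1}$ is bounded at $\infty$, hence constant. We can therefore choose the $t$-dependence of the $F_g$ so that $P=4x^3+2tx$. Then $\widehat P=P_0$, and \eqref{eqR} shows that $\Lambda$ does not depend on $t$. Equation \eqref{QC} becomes
\[
\big(\ep^2\partial_x^2-4x^3-2tx-2\partial_t\cW\big)\psi=0,
\]
which is the form predicted in \cite{O23b} for the smooth elliptic curve.

\begin{cor}\label{cor:PI}
There is an invertible series $\Lambda'$, independent of $a$, $t$ and $s$, such that
\begin{align}
\sum_{n\in\bZ}Z(a+\ep_1n,t+\ep_1s;\ep_1,\ep_2-\ep_1)\,&Z(a+\ep_2n,t+\ep_2s;\ep_1-\ep_2,\ep_2)\nonumber\\
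&=\Lambda'\Big(s+\frac{t\,s^5}{120}+O(s^6)\Big)Z(a,t;\ep_1,\ep_2).\label{PI}
\end{align}
Conversely, let $\widetilde F_g(a,t)$ be polynomials in $\sQ$ of degree at most $2g$ and of the parity of $2g$, with $\widetilde F_0=F_0$ and $\widetilde F_{1/2}=F_{1/2}$. If their partition function satisfies \eqref{PI} modulo $s^3$ for some such $\Lambda'$, then every $\widetilde F_g-F_g$ is constant.
\end{cor}

The series in $s$ agrees, to the order shown, with the Weierstrass $\sigma$-function of the curve, as expected from \cite{BGMT24}.

\begin{proof}
For one point of type $\alpha$, write
\[
\Phi=2^{\beta/2\alpha}\,e^{(\frac45z^{-5}+tz^{-1})/\alpha}\,z^\gamma\varphi,\qquad\gamma=\tfrac32+\tfrac\beta\alpha,\qquad\varphi|_{z=0}=Z .
\]
Equation \eqref{BPZ} becomes
\[
\Big(1+\frac{tz^4}4\Big)\partial_z\varphi=\Big(\beta\partial_t+\frac{t^2z^2}{8\alpha}-\frac{(2\alpha+\beta)tz^3}{4\alpha}+\frac\alpha8z^{-\gamma}(z^3\partial_z)^2z^\gamma\Big)\varphi .
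\]
With $\tilde z=z-tz^5/20$ and a constant $c$, its solution is
\[
\varphi=\exp\Big(\frac{t^2z^3}{24\alpha}-\frac{(3\alpha+\beta)tz^4}{24\alpha}+cz^5\Big)Z(a,t+\beta\tilde z)+O(z^6).
\]
The case $k=1$ of Theorem \ref{thm:main} says that $\sum_n\varphi^{(1)}Z^{(2)}=2\Lambda z\varphi^{(0)}$. Hence
\[
\sum_nZ^{(1)}(t+\ep_3\tilde z)\,Z^{(2)}(t)=2\Lambda\,ze^{-tz^4/24}\,Z^{(0)}(t+\ep_2\tilde z)+O(z^6).
\]
We have $ze^{-tz^4/24}=\tilde z+t\tilde z^5/120+O(z^6)$. Putting $s=-\tilde z$ and replacing $t$ by $t+\ep_2s$ gives \eqref{PI}.

For the converse, note that adding constants to the $\widetilde F_g$ only changes $\Lambda'$. So let $g\geq1$, assume that $\widetilde F_{g'}=F_{g'}$ for $g'<g$, and put $h=\hbar^{2g}(\widetilde F_g-F_g)$. This is a symmetric form of degree $2g$ in $\alpha,\beta$. Let $h_0,h_1,h_2$ be its values at $(\ep_1,\ep_2)$, $(\ep_1,\ep_3)$ and $(-\ep_3,\ep_2)$. We write $\equiv$ for equality up to terms independent of $a$ and $t$. At the lowest order in which $h$ occurs, the coefficient of $s$ gives
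\begin{equation}\label{threeterm}
\frac{h_0}{\ep_1\ep_2}\equiv\frac{h_1}{\ep_1\ep_3}-\frac{h_2}{\ep_2\ep_3}.
\end{equation}

Let $T_n(s)$ be the leading term in $\ep$ of the summand of \eqref{PI}, divided by $Z$. Then $\sum_nT_n(s)=c's+O(s^5)$ with $c'\neq0$. Since $\partial_s\log T_n$ is affine in $n$, it follows that $\sum_nnT_n(0)\neq0$. At the next order in $\ep$, the only new term which is not automatically a multiple of $s$ modulo $s^3$ is
\[
\sum_nT_n(s)\,(n\partial_a+s\partial_t)\frac{h_2-h_1}{\ep_3}.
\]
Its coefficients of $s^0$ and $s^2$ must vanish, so $h_1\equiv h_2$. Now \eqref{threeterm} gives $h_0\equiv h_1$. The derivatives of $h$ in $a$ and $t$ are thus invariant under $\beta\mapsto\beta-\alpha$, so they are multiples of $\alpha^{2g}$. Being symmetric, they vanish.
\end{proof}

\appendix
\section{Proofs}\label{sec:proof}

We prove Theorem \ref{thm:RTR} and Lemma \ref{lem:G}. A differential on $D$ is called \emph{normalised} if its $\cA$-periods vanish and it extends holomorphically to the points of $\cP$ in the closure of $D$.

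\subsection{The loop operator}

Consider sequences $\bV=(V_n)_{n\geq0}$ of symmetric holomorphic functions on $D^n$, depending formally on $\hbar$, with the product $(\bV\bV')(J)=\sum_{J_1\sqcup J_2=J}\bV(J_1)\bV'(J_2)$. This algebra has the derivations
\[
(\delta_x\bV)(J)=\bV(x,J),\qquad(S_x\bV)(J)=\sum_j\partial_j\frac{\bV(x,J\setminus p_j)-\bV(J)}{x-x_j},
\]
and $[\delta_{x'},S_x]=\partial_{x'}\frac{\delta_x-\delta_{x'}}{x-x'}$. The operators $L_x=\delta_x^2+\sQ\,\partial_x\delta_x+S_x$ satisfy the Virasoro relation
\begin{equation}\label{Vir}
[L_x,L_{x'}]=\frac{\partial_xL_x+\partial_{x'}L_{x'}}{x-x'}-2\,\frac{L_x-L_{x'}}{(x-x')^2}.
\end{equation}
For the terms containing $\delta$ this follows from the commutator above. By Cauchy's formula, the term $[S_x,S_{x'}]$ can be checked on the functions $1/(w-x_1)$, on which $S_x$ acts as $-(w-x)^{-1}\partial_w$.

Put $\bW=(\sum_g\hbar^{2g-2+n}W_{g,n})_{n\geq1}$. Then $\bU_x=e^{-\bW}L_xe^{\bW}$ is the sequence with terms $\sum_g\hbar^{2g-2+n}U_{g,n+1}(x;\cdot)$. The linearisation of $\bW\mapsto\bU_x$ is
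\[
\sL_x=L_x+2(\delta_x\bW)\delta_x=2\hbar^{-1}y\,\delta_x+O(1).
\]
The commutators give two identities, valid for any symmetric $\bW$:
\begin{align}
\sL_x\bU_{x'}-\sL_{x'}\bU_x&=\frac{\partial_x\bU_x+\partial_{x'}\bU_{x'}}{x-x'}-2\,\frac{\bU_x-\bU_{x'}}{(x-x')^2},\label{comm}\\
\delta_q\bU_x&=\sL_x\delta_q\bW+\partial_{x(q)}\frac{\delta_x\bW-\delta_q\bW}{x-x(q)}.\label{insert}
\end{align}
The right-hand side of \eqref{comm} is regular at $x=x'$.

\begin{lem}\label{lem:unique}
Let $\bV$ be a Laurent series in $\hbar$ such that $V_n\,dx_1$ is normalised for all $n\geq1$. If $\sL_x\bV$ belongs to $\cO$ as a function of $x$, then $V_n=0$ for all $n\geq1$.
\end{lem}

\begin{proof}
The lowest coefficient in $\hbar$ of $\delta_x\bV\,dx$ lies in $\cO\,dx/y$. It vanishes by \eqref{fact}.
\end{proof}

\subsection{Construction and symmetry}\label{app:exist}

Uniqueness in Theorem \ref{thm:RTR} follows from \eqref{fact} by induction. For existence we use induction on $\chi=2g-2+n$, together with the following estimate.

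Fix a pole of $Q$ and a local coordinate $z$ above it. Let $r$ be the order of the pole of $ydx$ in $z$, so that $r\geq2$ unless $m_\lambda=2$. Let $I$ be a non-empty set of variables lying near this pole, on either sheet. Put $z(p_i)=s\xi_i$ for $i\in I$. Let $\ord_I$ be the order in $s$ of a multidifferential, for generic $\xi_i$ and generic remaining variables; thus $dz$ has order one. We claim that
\begin{equation}\label{ord}
\ord_I\omega_{g,n}\geq\min(1,r-1)\qquad\text{for stable }(g,n).
\end{equation}
The forms $\omega_{0,2}$, $\omega_{\frac12,1}$, $\eta^q(p)$ and $dx\,dx'/(x-x')^2$ have order at least zero. This property is preserved by products, by restriction to a diagonal and by $\omega\mapsto dx\cdot d(\omega/dx)$.

Let ${\rm Rec}(p,J)$ be $dx^2dx_1\cdots dx_n$ times the right-hand side of \eqref{U}, without the terms $2yW_{g,n+1}(p,J)$ and without the terms containing $W_{g,n}(J)$. For $J\in D^n$ define
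\begin{equation}\label{rec}
\omega_{g,n+1}(p,J)=-\frac{{\rm Rec}(p,J)}{2\omega_{0,1}(p)}+\sum_jd_{p_j}\Big(\frac{\eta^{p_j}(p)\,\omega_{g,n}(J)}{2\omega_{0,1}(p_j)}\Big)+\sum_ic_i(J)\,u_i(p),
\end{equation}
where the $c_i$ make the $\cA$-periods in $p$ vanish. The poles at $p=p_j$ cancel, and $U_{g,n+1}\in\cO$.

\emph{Regularity at $\cP$.} Since ${\rm Rec}$ has order at least zero, \eqref{rec} is regular in $p$ at the poles with $r\geq2$. If $r=1$, then ${\rm Rec}$ has at most a simple pole, except for $\omega_{1,1}$. In that case it has a double pole with the same coefficient $\sQ^2(\mu_\lambda^2-1)/4$ on both sheets, and we add a multiple of $\eta^{\lambda^-}$ to \eqref{rec} to remove the resulting simple poles. Every term of \eqref{rec} is also regular at $\cP$ in each $p_j$.

\emph{Periods in $p_j$.} Integrate \eqref{U} over $p_j\in\cA_i$. All terms on the right except $2yW_{g,n+1}$ drop out, by induction or as total derivatives. So this period of $\omega_{g,n+1}$ lies in $\cO\,dx/y$, and it vanishes by \eqref{fact}. Thus \eqref{rec} is normalised in every variable.

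\emph{Symmetry.} We adapt the argument for Airy structures \cite{KS17}. Let $\chi$ be the index of the new multidifferentials, and keep in $\bW$ only the terms of lower index. Then $\bU_x$ has its true value up to order $\hbar^{\chi-1}$, except that the terms $2yW_{g,n+1}$ of index $\chi$ are missing. The coefficient of $\hbar^{\chi-2}$ in \eqref{comm} therefore expresses
\[
A(p,p')=\omega_{g,n+1}(p,p',J')-\omega_{g,n+1}(p',p,J')
\]
as a finite sum of terms $v(p)w(p')$ and $w(p)v(p')$ with $v\in\cO\,dx/y$.

By \eqref{fact}, finitely many $\cA$-periods and polar Laurent coefficients define a projector $\pi$ onto the span of these $v$ which kills normalised differentials. The operator $(1-\pi)\otimes(1-\pi)$ fixes $A$ and kills each term of the sum. So $A=0$. As \eqref{rec} is symmetric in $J$, it is symmetric in all variables.

\emph{Meromorphy.} Multiply $\omega_{g,n+1}$ by high powers of all differences $x_i-x_j$, and of all $x_i-e$ with $Q(e)=0$. By symmetry, the result lies in a fixed finite-dimensional space of meromorphic differentials in each variable separately. It therefore lies in the tensor power of that space. So $\omega_{g,n+1}$ is meromorphic on $\Sigma^{n+1}$, and its poles can be read off from \eqref{rec}.

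\emph{Residues at $\sigma(p_j)$.} The period $\oint_{\cA_i}\omega_{g,n+1}(\cdot,J)$ is meromorphic on the connected set $(\Sigma\setminus\sigma(\cA_i))^n$ and vanishes on $D^n$. So it vanishes identically. Its jump as $p_j$ crosses $\sigma(\cA_i)$ is the residue at $\sigma(p_j)$, which is therefore zero. It also follows that \eqref{rec} holds for all $J$.

\emph{The estimate.} By symmetry we may assume that $p\in I$. The first term of \eqref{rec} has order at least $r-1$. The $j$-th term of the first sum has order at least $r-1$ if $p_j\in I$, and at least $1$ otherwise. The $c_i$ are periods of a form of order at least zero, so the last sum has order at least $1$. This proves \eqref{ord} and completes the induction.

\subsection{Primitives}

Take the residue of \eqref{insert} at a point $q\in\cR^*$. The total derivative drops out, so Lemma \ref{lem:unique} applies to $\Res_q\delta_q\bW\,dx(q)$. Hence $\omega_{g,n}$ has no residues for $n\geq2$. We now prove Lemma \ref{lem:G} for $n\geq2$.

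At a pole with $r\geq2$, let some of the variables run along rays which do not meet each other's images under $\sigma$. In the region $|z_1|\leq\dots\leq|z_l|$ substitute $|z_j|=s_js_{j+1}\cdots s_l$. Each denominator $z_i\pm z_j$ that occurs becomes a monomial in the $s_j$ times a unit. By \eqref{ord}, the integrand is then bounded by a multiple of $ds_1\cdots ds_l$. The same applies when two groups of variables approach two different poles. At a pole with $r=1$ a simple path meets only one sheet, and the integrand is holomorphic there. This proves absolute convergence, locally uniformly in the parameters. In particular, the order of integration is irrelevant.

We integrate one variable at a time. Suppose that the integral over $p_1,\dots,p_l$ is meromorphic, and view it as a differential in the next variable $p$. Its poles lie in $\cR^*$, at the points $\sigma(p_j)$, and possibly at $\sigma(b)$. Since $r\geq2$ at $\infty$, the bound above shows that it is integrable at $\sigma(b)$, hence regular there.

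The residue at any other pole vanishes when an integrated variable equals $b$. We may therefore differentiate in every integrated variable other than the one which fixes the position of the pole. This reduces the residue either to a residue of $\omega_{g,n}$, or to the residue at $\sigma(p_1)$ in the case $l=1$. The former is zero. The latter is then the only possible residue of a meromorphic differential on $\Sigma$, so it is zero too. Hence the next primitive is again meromorphic on the universal cover.

\subsection{The dilaton equation}\label{app:dilaton}

For a residue-free differential $\omega(q)$ let $\ell\omega=\sum\Res_q\phi(q)\,\omega(q)$. Here $\phi$ is a local primitive of $ydx$, and the sum runs over $\cR^*$ and the images under $\sigma$ of all other variables. We claim that
\begin{equation}\label{dilaton}
(2-2g-n)\,\omega_{g,n}=\ell\,\omega_{g,n+1}\qquad(n\geq1).
\end{equation}
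For $(g,n)=(0,1)$ this is immediate. We check that the difference of the two sides satisfies the hypotheses of Lemma \ref{lem:unique}.

The left-hand side is the variation of $\bW$ under the rescaling of $y$, so $\sL_x$ maps it into $\cO$. For the right-hand side apply $\ell$ to \eqref{insert}. Integration by parts and the residue theorem turn the last term into
\[
\sum_{q\in\cP}\Res_q\,y(q)\,dx(q)\,\frac{\delta_x\bW-\delta_q\bW}{x-x(q)}.
\]
The part containing $\delta_x\bW$ vanishes by anti-invariance, and the rest lies in $\cO$.

It remains to see that $\ell\omega_{g,n+1}$ is normalised when $(g,n+1)$ is stable. Let $G$ be the primitive of $\omega_{g,n+1}$ in $q$ and $p_1$. Then
\begin{equation}\label{exact}
\ell\omega_{g,n+1}=-d_{p_1}\sum\Res_qG\,y(q)\,dx(q).
\end{equation}
The function being differentiated is meromorphic on $\widetilde\Sigma$ and invariant along the $\cA$-cycles. So \eqref{exact} has no residues and no $\cA$-periods.

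A pole at $p_1\in\cP$ can only come from the residue at $q=\sigma(p_1)$. The terms of \eqref{rec} which are singular there have order at least $r-1$ for $I=\{q,p_1\}$. The primitive $\phi$ vanishing at $\sigma(p_1)$ has order at least $1-r$. So the pole is at most simple, and it is absent because there is no residue. This proves \eqref{dilaton}.

By \eqref{dilaton} and \eqref{exact}, $\omega_{g,1}$ has no residues for $g\geq1$. This also gives Lemma \ref{lem:G} for $n=1$.

For $g>1$ the free energy of \cite{KO22,O23b} is $\ell\omega_{g,1}/(2-2g)$. Using the first formula of \eqref{var}, proved below, we find
\[
\partial_{a_i}\ell\omega_{g,1}=\sum_{\cR^*}\Res\Big(2\pi\ii\int u_i\Big)\omega_{g,1}+\oint_{\cB_i}\ell\omega_{g,2}=\big(1+(1-2g)\big)\oint_{\cB_i}\omega_{g,1},
\]
by the Riemann bilinear identity and \eqref{dilaton}. The residue at $q=\sigma(p_1)$ does not contribute to the middle period, as it is the differential of a function on $\Sigma$. So this free energy satisfies \eqref{F}.

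\subsection{Variations}

The first formula of \eqref{var} is classical for $\omega_{0,1}$. Integrating \eqref{insert} over $q\in\cB_i$ shows that $\sL_x$ maps $\oint_{\cB_i}\delta_q\bW\,dx(q)$ into $\cO$. The same holds for $\partial_{a_i}\bW$. Their remaining components are normalised: the $\cA$- and $\cB$-periods of a stable $\omega_{g,n}$ commute, because $G_{g,n}$ is meromorphic. Lemma \ref{lem:unique} now gives the formula.

For the second formula fix a generic $x$, and let $\xi=(x_1-x)^{-1}\partial_{x_1}$. We have
\begin{equation}\label{U02}
U_{0,2}(x;p_1)\,dx_1=y(p)\,\frac{B(p,p_1)-B(p,\sigma(p_1))}{dx}+d_{p_1}\frac{y(p_1)}{x_1-x}.
\end{equation}
The last term is the Lie derivative $\mathcal L_\xi(ydx)$, and the first is regular at $\cP$. So $2y(p_1)U_{0,2}(x;p_1)$ is a rational function of $x_1$ which is a tangent vector to our family at $Q$. We define $\sD(x)$ to be this vector.

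It preserves $a$, since \eqref{U02} has no $\cA$-periods. It moves $\lambda$ with velocity $1/(x-\lambda)$, and it acts on the polar parts of $ydx$ by the change of local coordinate generated by $\xi$. Hence its coefficients depend only on $x$ and $t$. They lie in $\cO$ because $U_{0,2}$ does.

The vector field $\sD(x)-\xi$ is tangent to the loci $x_1=\lambda$ and $x_1=\infty$. Therefore $(\sD(x)-\mathcal L_\xi)\omega$ is regular at $\cP$ whenever $\omega$ is regular there, or has simple poles with constant residues. On the other hand, \eqref{U} shows that $U_{g,n+1}(x;J)\,dx_1\cdots dx_n-\mathcal L_\xi\omega_{g,n}$ is regular at $p_1\in\cP$, and that $U_{g,n+1}$ has no $\cA$-periods in $p_1$. So the components of $\bV=\sD(x)\bW-\bU_x$ with $n\geq1$ are normalised.

Finally, $\sL_{x'}\sD(x)\bW=\sD(x)\bU_{x'}$ lies in $\cO$ as a function of $x'$, and so does $\sL_{x'}\bU_x$ by \eqref{comm}. Lemma \ref{lem:unique} gives $V_n=0$ for $n\geq1$. This finishes the proof of Theorem \ref{thm:RTR}. \qed

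\end{document}
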